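\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amsmath, amssymb, amsthm}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\supp{\operatorname{supp}}
\def\rk{\operatorname{rk}}
\def\dl{d_{\mathrm{lin}}}
\def\dc{d_{\mathrm{cis}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{preuve}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Complementary information set codes are asymptotically as good as the best linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary linear $[2n,n]$ code is a {\bf complementary information set} (CIS) code if its coordinates split into two information sets. Carlet, Gaborit, Kim and Sol\'e proved a Varshamov-Gilbert bound for these codes, and asked whether the CIS property restricts the minimum distance. We show that, for every $d$, the shortest CIS code of distance at least $d$ is exactly as short as the shortest linear code of rate one-half and distance at least $d$. Hence long CIS codes reach the best asymptotic relative distance of all linear codes of that rate. The same holds over every finite field and for any number of disjoint information sets. We also prove a bound valid in every length: if a linear code of length $2n$ exceeds the asymptotic Varshamov-Gilbert distance by $e$, then a CIS code of the same length exceeds it by at least $e^2/(400n)-3$. The best CIS distance equals the best linear distance for a positive proportion of all lengths, and for all lengths $\le 50$. Equality in every length remains open.
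\end{abstract}

{\bf Keywords:} CIS codes, Varshamov-Gilbert bound, optimal codes, matroid union, dual distance, $\Z_4$-codes

\section{Introduction}

Masking protects a cryptographic device against side channel attacks by splitting each sensitive variable into random shares. In the variant known as {\bf leakage squeezing}, one share is encoded by a permutation $F$ of $\F_2^n$. The order of the protection is governed by the dual distance of the graph $\{(x,F(x))\}$, and $F$ is called {\bf $d$-GCI} (graph correlation immune) when that dual distance is at least $d$. Linear $d$-GCI permutations correspond to binary $[2n,n,\ge d]$ codes with two disjoint information sets. These are the {\bf CIS codes} of Carlet, Gaborit, Kim and Sol\'e \cite{CGKS}.

Write $\dc(n)$ for the largest minimum distance of a CIS code of length $2n$, and $\dl(n)$ for that of an arbitrary binary linear $[2n,n]$ code. Let $\delta_0\approx 0.11$ be the Varshamov-Gilbert (VG) relative distance at rate one-half. It is proved in \cite[Sec.~7]{CGKS} that
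\begin{equation}\label{old}
\dc(n)\ge 2\delta_0 n-o(n).
\end{equation}
That paper also matches CIS codes against the best known codes up to length $130$, and exhibits an optimal code which is not CIS. It ends with two questions. Can $\dc(n)$ be smaller than $\dl(n)$? More generally, does the CIS property force an upper bound of its own on the distance?

Several later results bear on these questions. Freibert \cite{Fre} determined by computer which optimal codes of small length are CIS. Codes of rate $1/t$ with $t$ disjoint information sets, the {\bf $t$-CIS codes}, were introduced in \cite{HO}, where Edmonds' algorithm is used to test the best known codes of length $\le 256$. Bounds of VG type for them are given in \cite{HO,AGSS}. For linear codes the VG bound has been improved by a factor proportional to the length, first by Gaborit and Z\'emor \cite{GZ} for double circulant codes of special lengths, then in general by Yuan and Zhu \cite{YZ} and by Saglam \cite{Sag}.

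In this paper we compare CIS codes directly with the best linear codes, whose parameters are unknown in general. We prove that, for every $n$,
\begin{equation}\label{new1}
\max_{m\le n}\dc(m)=\max_{m\le n}\dl(m).
\end{equation}
It follows that
\begin{equation}\label{new2}
\limsup_{n\to\infty}\frac{\dc(n)}{2n}=\limsup_{n\to\infty}\frac{\dl(n)}{2n}.
\end{equation}
So there are long CIS codes with the largest relative distance that linear codes allow. This answers the second question negatively in the following sense: every upper bound for CIS codes that is nondecreasing in the length holds for all linear codes of rate one-half. Both identities extend to $t$-CIS codes over any finite field. When the length is prescribed, we strengthen (\ref{old}) to
\begin{equation}\label{new3}
\dc(n)\ge 2\delta_0n+\frac{e^2}{400\,n}-3,\qquad e=\max\{0,\ \dl(n)-2\delta_0n\},
\end{equation}
for all $n$. Thus (\ref{old}) is tight along a sequence of lengths only if the VG bound is tight for all linear codes along that same sequence. We do not decide whether the common value in (\ref{new2}) exceeds $\delta_0$, which is a classical open problem, and we answer the first question only in part.

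The proof of (\ref{new1}) is a short application of the matroid union theorem. Matroids were brought to CIS codes in \cite{HO}. The closest argument we know is that of Dartois and Z\'emor \cite[Theorem 5.1]{DZ}. In a study of quantum entanglement, they show that a code lacking two disjoint information sets has a shortened code of rate above one-half. The proof of (\ref{new3}) needs a further ingredient, a way of lengthening a good code without falling back to the VG bound.

Section 2 fixes the notation. Section 3 gives two constructions, one extracting a CIS code from a linear code and one lengthening a CIS code. Section 4 deals with exact optimality, and Section 5 with long codes. Section 6 lists what is left open.

\section{Notation and definitions}

\subsection{Linear codes}
Codes are linear unless stated otherwise, and binary when no field is mentioned. An $[N,k,d]_q$ code has length $N$, dimension $k$ and minimum distance $d$ over $\F_q$. Its {\bf dual distance} is the minimum distance of its dual. The {\bf support} $\supp D$ of a subcode $D$ is the set of coordinates where some word of $D$ is nonzero. The {\bf rank} $\rk S$ of a set $S$ of coordinates is the rank of the corresponding columns of a generator matrix. The words vanishing on $S$ form a subcode of dimension $k-\rk S$. An {\bf information set} is a set of size $k$ and rank $k$. For $t\ge2$, a $[tk,k]_q$ code is {\bf $t$-CIS} if it has $t$ pairwise disjoint information sets.

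\subsection{Shortest codes}
For $d\ge2$, let $\nu(d)$ be the least $n\ge 1$ such that $\dl(n)\ge d$. We put $\nu(1)=0$. If a binary code $D$ has dimension $a$ and distance at least $d$, and if $0\le b<a$, then
\begin{equation}\label{short}
|\supp D|\le 2a-b\quad\Longrightarrow\quad \nu(d)\le a-b .
\end{equation}
Indeed, the words vanishing on $b$ chosen coordinates of the support contain a subcode of dimension $a-b$, supported on at most $2(a-b)$ coordinates.

\subsection{Asymptotic parameters}
Let $\delta_q(R)$ be the supremum of the numbers $\delta$ for which there are $[N_i,k_i,d_i]_q$ codes with $N_i\to\infty$, $\liminf k_i/N_i\ge R$ and $\liminf d_i/N_i\ge\delta$. Put
$$\delta^*=\limsup_{n\to\infty}\frac{\dl(n)}{2n}.$$
Let $H$ be the binary entropy function, and define $\delta_0<1/2$ by $H(\delta_0)=1/2$, so that $0.11<\delta_0<0.1101$. The VG bound and the first linear programming bound of \cite{MRRW} give
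\begin{equation}\label{mrrw}
\delta_0\le\delta^*\le \tfrac12-\sqrt{\delta_0(1-\delta_0)}<0.188 .
\end{equation}
Since $d\le\dl(\nu(d))$ for $d\ge 2$, for every $\eta>0$ there is a constant $K_\eta$ such that
\begin{equation}\label{nu}
d\le 2(\delta^*+\eta)\,\nu(d)+K_\eta\qquad\text{for all } d\ge1 .
\end{equation}

\section{Two constructions of CIS codes}

\subsection{Extraction from a linear code}
Information sets that overlap can be made disjoint by repeating coordinates.

\begin{lem}\label{unfold}
Let $I_1,\dots,I_t$ be information sets of an $[N,k,d]_q$ code $C$, whose union misses $u$ coordinates of $\supp C$. Then
$$\{(c|_{I_1},\dots,c|_{I_t})\,|\ c\in C\}$$
is a $t$-CIS $[tk,k,\ge d-u]_q$ code.
\end{lem}

\begin{preuve}
Each of the $t$ blocks determines $c$, so each block is an information set. At most $u$ nonzero entries of $c$ appear in none of the blocks.
\end{preuve}

Define the {\bf defect} of $C$ by
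$$\Delta_t(C)=\max_{D}\ \bigl(t\dim D-|\supp D|\bigr),$$
where $D$ runs over all subcodes of $C$. Taking $D=0$ shows that $\Delta_t(C)\ge0$. The next lemma is the matroid union theorem in the language of codes. For $t=2$ compare \cite[Theorem 5.1]{DZ}.

\begin{lem}\label{union}
In a code $C$ of dimension $k$ over $\F_q$, the largest size of a union of $t$ information sets is $tk-\Delta_t(C)$.
\end{lem}

\begin{preuve}
Let $\Omega$ be the set of coordinates. By the theorem of Edmonds and Nash-Williams (see \cite{Edm} and \cite[Sec.~11.3]{Ox}), the largest size of a union of $t$ bases of a matroid on $\Omega$ is the minimum, over $S\subseteq\Omega$, of
$$f(S)=|\Omega\setminus S|+t\rk S .$$
Put $g(D)=|\supp D|+t(k-\dim D)$. Given $S$, the subcode $D$ of words vanishing on $S$ satisfies $g(D)\le f(S)$. Given $D$, the set $S=\Omega\setminus\supp D$ has rank at most $k-\dim D$, so $f(S)\le g(D)$. Hence $\min f=\min g=tk-\Delta_t(C)$.
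\end{preuve}

\begin{thm}\label{extract}
If there is an $[N,k,d]_q$ code with $k\ge1$ and $N\le tk$, then there is a $t$-CIS $[tr,r,\ge d]_q$ code with $1\le r\le\lceil N/t\rceil$.
\end{thm}

\begin{preuve}
Every subcode $D$ of dimension $\lceil N/t\rceil$ satisfies $|\supp D|\le t\dim D$. Among the nonzero subcodes satisfying this inequality, choose $D$ of least dimension $r$. Every proper subcode $D'$ of $D$ then has $t\dim D'-|\supp D'|\le 0$, and therefore
$$\Delta_t(D)=tr-|\supp D| .$$
By Lemma \ref{union}, $D$ has $t$ information sets whose union has size $|\supp D|$. Information sets lie in the support, so this union is the whole support. Apply Lemma \ref{unfold} to $D$ with $u=0$.
\end{preuve}

\begin{rem}
The extraction can be done in polynomial time. Start from any subcode $D$ of dimension $\lceil N/t\rceil$. Edmonds' algorithm \cite{Edm} either splits $\supp D$ into $t$ independent sets, or returns $S\subseteq\supp D$ with $|S|>t\rk S$, ranks being taken in $D$. In the first case, extend these sets to information sets and apply Lemma \ref{unfold}. In the second case, replace $D$ by its subcode vanishing on $S$ and repeat. That subcode is nonzero, has smaller dimension, and still satisfies $|\supp D|\le t\dim D$.
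\end{rem}

\subsection{Lengthening a CIS code}
The code given by Theorem \ref{extract} may be shorter than required. If we simply add random rows and columns to it, the usual count only guarantees the VG distance for the new words. We do better by first giving up $s$ units of distance in order to create $s$ pairs of equal coordinates. Vectors of low weight then crowd into few cosets of the code, and random cosets avoid them more easily. Lengthening a given code by a Varshamov type argument is a known idea \cite{BGS}, and the estimate below is the standard splitting into typical and atypical syndromes. The pairs are what produces the gain while keeping the CIS property.

\begin{prop}\label{lengthen}
Let $0\le s\le r<n$, and suppose that a CIS $[2r,r,\ge d]$ code exists. Put $M=2(n-r)+s$. Then
$$\dc(n)\ge\min\Bigl\{d-s,\ \ 2\delta_0n+\frac{s^2}{160M}-2\Bigr\}.$$
For $r=0$ no code is needed, and the conclusion is $\dc(n)\ge2\delta_0n-2$.
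\end{prop}

\begin{preuve}
{\it The construction.} Let $L,R$ be complementary information sets of the given code. Remove $s$ coordinates from $R$, and complete what is left to an information set $R'$ by using $s$ coordinates of $L$. Lemma \ref{unfold}, applied to $L$ and $R'$, gives a $[2r,r,\ge d-s]$ code with $s$ disjoint pairs of equal coordinates. It has a generator matrix $(A_1,A_2)$ with $A_1,A_2$ invertible. Put $j=n-r$ and
$$G=\left(\begin{array}{cccc}A_1&A_2&0&0\\ X_1&X_2&Y_1&Y_2\end{array}\right),$$
where the $X_i$ are $j\times r$, the $Y_i$ are $j\times j$, and all their entries are independent uniform bits. If $Y_1$ and $Y_2$ are invertible, then $G$ generates a CIS $[2n,n]$ code: the first and third blocks of columns form an information set, and so do the second and fourth. This happens with probability at least $\prod_{i\ge1}(1-2^{-i})^2>1/16$.

Let $E\subseteq\F_2^{2n}$ be the span of the first $r$ rows. Its nonzero words have weight at least $d-s$. Put
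$$x=\frac{s^2}{160M}-2,$$
and call a vector {\bf light} if its weight is at most $2\delta_0n+x$. For $u\in\F_2^j$ let $v_u=u\,(X_1,X_2,Y_1,Y_2)$. Let $P$ be the probability that $v_u+E$ contains a light vector for some $u\ne0$. It is enough to prove that $P\le1/16$.

{\it Counting by syndromes.} Let $\sigma:\F_2^{2n}\to\F_2^M$ record the sum of the entries on each of the $s$ pairs, together with the last $2j$ entries. This linear map is onto and vanishes on $E$. Let $\pi$ be the distribution of $2n$ independent bits, each equal to $1$ with probability $\delta_0$, and let $Q$ be its image under $\sigma$. Put
$$\ell=\log_2\frac{1-\delta_0}{\delta_0},\qquad\text{so that}\quad 3<\ell<3.02 .$$
A light vector $y$ satisfies $\pi(y)\ge2^{-2nH(\delta_0)-\ell x}=2^{-n-\ell x}$. So the fibre $\sigma^{-1}(a)$, which has $2^{2n-M}$ elements, contains at most $2^{n+\ell x}Q(a)$ light vectors.

Fix $u\ne0$. Then $v_u$ is uniform in $\F_2^{2n}$. Conditionally on $\sigma(v_u)=a$, each of the $2^r$ vectors $v_u+c$, $c\in E$, is uniform in $\sigma^{-1}(a)$. The conditional probability that one of them is light is therefore at most
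$$\min\{1,\ 2^{r}\,2^{n+\ell x}Q(a)\,2^{M-2n}\}=\min\{1,\ 2^{j+s+\ell x}Q(a)\}.$$
Average over $a$ and sum over $u$. Since $2^j2^{-M}=2^{-j-s}$, we obtain
\begin{equation}\label{P}
P\le\sum_{a\in\F_2^M}\min\{2^{-j-s},\ 2^{\ell x}Q(a)\}.
\end{equation}

{\it The estimate.} At most $2^{j+s-5}$ values of $a$ have $Q(a)\ge2^{5-j-s}$. They contribute at most $1/32$ to (\ref{P}). The other values contribute at most $2^{\ell x}\theta$, where $\theta$ is the probability that
$$W=-\log_2Q(a)>j+s-5$$
when $a$ is drawn from $Q$. It remains to check that $2^{\ell x}\theta\le1/32$.

If $s\le20$, then $s\le M$ gives $x\le1/8-2$, so $\ell x<-5$ and we are done. Let $s>20$. Under $Q$ the $M$ bits of $a$ are independent. Among them $2j$ have mean $\delta_0$, and $s$ have mean $p=2\delta_0(1-\delta_0)$. We have $\delta_0<p<1/5$, hence $H(p)<3/4$. Thus $W$ is a sum of $M$ independent variables, each confined to an interval of length $\ell$, and its mean is
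$$2jH(\delta_0)+sH(p)\le j+3s/4 .$$
The event in question is a deviation of at least $(s-20)/4$ above the mean. Hoeffding's inequality \cite{Hoe} bounds the probability of a deviation $\tau$ by $\exp(-2\tau^2/(M\ell^2))$. As $8\ell^3\ln2<160$, this gives
$$\log_2\theta\le-\frac{(s-20)^2}{8M\ell^2\ln2}\le-\ell\,\frac{(s-20)^2}{160M}.$$
Consequently
$$\ell x+\log_2\theta\le\ell\Bigl(\frac{s^2-(s-20)^2}{160M}-2\Bigr)\le\ell\Bigl(\frac14-2\Bigr)<-5,$$
as required.
\end{preuve}

\section{CIS codes with optimal distances}

\subsection{Prescribed distance}
We begin with identity (\ref{new1}), in its general form.

\begin{thm}\label{shortest}
For all $q$, $t$ and $d$, the least $k\ge1$ for which a $t$-CIS $[tk,k,\ge d]_q$ code exists equals the least $k\ge1$ for which a linear $[tk,k,\ge d]_q$ code exists. In particular (\ref{new1}) holds for every $n$.
\end{thm}

\begin{preuve}
A $t$-CIS code is linear, which gives one inequality. The other is Theorem \ref{extract} with $N=tk$.
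\end{preuve}

In terms of masking, the least number of variables of a linear $d$-GCI permutation is exactly $\nu(d)$, for every $d\ge2$. Any upper bound on $\nu(d)$, such as those following from \cite{GZ,YZ,Sag}, applies to CIS codes without any loss.

\subsection{Prescribed length}
By Lemma \ref{union}, a $[2n,n]$ code is CIS if and only if its defect $\Delta_2$ is zero. A positive defect is possible only if the code is long compared with its distance and its dual distance.

\begin{thm}\label{overlap}
Let $C$ be a $[2n,n,d]$ code of dual distance $d'$. If $C$ is not CIS, then
$$n\ge\nu(d)+\nu(d')+\Delta_2(C).$$
In particular, for $d\ge 2$, every $[2\nu(d),\nu(d),\ge d]$ code is CIS.
\end{thm}

\begin{preuve}
Put $\Delta=\Delta_2(C)\ge1$, and choose a subcode $D$, of dimension $a$, with $|\supp D|=2a-\Delta$. Since $|\supp D|\ge a$, we have $\Delta\le a$. If $\Delta<a$, then $\nu(d)\le a-\Delta$ by (\ref{short}). If $\Delta=a$, then $D$ contains every vector supported on $\supp D$. So $d=1$, and the same inequality holds.

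The complement $S$ of $\supp D$ has size $2(n-a)+\Delta$ and rank at most $n-a$. Hence $C^\perp$ has a subcode of dimension $a'=n-a+\Delta$ supported on $S$, and $|S|=2a'-\Delta$. If $a<n$, then $\nu(d')\le n-a$ by (\ref{short}). If $a=n$, then $C$ has a zero coordinate. So $d'=1$, and the same inequality holds. Adding the two inequalities gives the result.
\end{preuve}

\begin{ex}
The tables of \cite[Sec.~5]{CGKS} give $\nu(2)=1$ and $\nu(6)=9$. So every $[20,10,6]$ code without a zero coordinate is CIS. This agrees with \cite{Fre}, where the $1682$ codes with these parameters are tested one by one.
\end{ex}

\begin{cor}\label{gap}
If $d=\dl(n)$, then $\dc(n)\ge d-(n-\nu(d))$.
\end{cor}

\begin{preuve}
An optimal code $C$ has $\Delta_2(C)\le n-\nu(d)$, by Theorem \ref{overlap} if it is not CIS and trivially otherwise. By Lemma \ref{union}, two of its information sets miss only $\Delta_2(C)$ coordinates. Apply Lemma \ref{unfold}.
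\end{preuve}

\begin{prop}\label{equal}
Let $d=\dl(n)$, and let $d^+$ be the least even integer $\ge d$. If $n\le\nu(d^+)+1$, then $\dc(n)=\dl(n)$.
\end{prop}

\begin{preuve}
Take a $[2n,n,d]$ code, and extend it by a parity check if $d$ is odd. The resulting code $C$ has distance $d^+\ge2$. Suppose that a subcode of dimension $a$, with $0<a<n$, has support of size at most $2a-1$. Then $a\ge2$, and (\ref{short}) gives $\nu(d^+)\le a-1\le n-2$, against the hypothesis. Hence
$$\Delta_2(C)=\max\{0,\ 2n-|\supp C|\}.$$
By Lemma \ref{union}, two information sets cover $\min\{2n,|\supp C|\}$ coordinates of the support. They miss none if $d$ is even, and at most one if $d$ is odd. In both cases Lemma \ref{unfold} gives a CIS $[2n,n,\ge d]$ code.
\end{preuve}

\begin{cor}\label{density}
The equality $\dc(n)=\dl(n)$ holds for at least $0.22N-3$ values of $n\le N$, for every $N$. It also holds for all $n\le25$.
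\end{cor}

\begin{preuve}
Shortening once and puncturing once shows that $\dl(n)\le\dl(n-1)+1$. As $\dl(1)=2$, it follows that $\dl(\nu(d))=d$ for all $d\ge2$. The integers $\nu(d)$, for $2\le d\le\dl(N)$, are thus distinct and at most $N$. Equality holds at each of them by Theorem \ref{overlap}. Their number is $\dl(N)-1\ge2\delta_0N-3$, by the case $r=0$ of Proposition \ref{lengthen}.

For the second claim we use the following data from \cite[Sec.~5]{CGKS}. Equality holds for $n\le18$, where $\dl(n)\le8$, and for $n=21,22,23,24$, where $\dl(n)=10,10,11,12$. Moreover $\dc(19)\ge8$, $\dc(20)\ge9$ and $\dc(25)\ge10$. By Proposition \ref{equal}, a failure at $n=19$ or $n=20$ would give $\nu(10)\le18$, which is false. A failure at $n=25$ would give $\nu(12)\le23$, hence $\nu(12)\in\{19,20\}$. Puncturing would then produce a $[37,19,\ge11]$ or a $[39,20,\ge11]$ code. The sphere packing bound excludes both, since ${37\choose5}>2^{18}$ and ${39\choose5}>2^{19}$.
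\end{preuve}

The argument does not require the value of $\dl(n)$ in lengths $38$, $40$ and $50$.

\section{Long CIS codes}

\subsection{The best relative distance}

\begin{thm}\label{asymp}
Let $q$ be a prime power and $t\ge2$. For every $\delta$ with $0<\delta<\delta_q(1/t)$, there are arbitrarily long $t$-CIS codes over $\F_q$ of relative distance at least $\delta$. This is false for every $\delta>\delta_q(1/t)$. In particular (\ref{new2}) holds, and $\delta^*=\delta_2(1/2)$.
\end{thm}

\begin{preuve}
The negative statement holds because $t$-CIS codes are linear of rate $1/t$. Choose $\delta'$ with $\delta<\delta'<\delta_q(1/t)$. There are arbitrarily long $[N,k,d]_q$ codes with $tk\ge N-o(N)$ and $d\ge\delta'N$. Puncture $\max\{0,N-tk\}=o(N)$ coordinates. For large $N$ the dimension is unchanged, and Theorem \ref{extract} applies. It gives a $t$-CIS code of length less than $N+t$ and distance at least $\delta'N-o(N)$. The length of this code tends to infinity because its distance does, and its relative distance eventually exceeds $\delta$.

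For $q=t=2$ we get $\delta_2(1/2)\le\limsup\dc(n)/(2n)\le\delta^*\le\delta_2(1/2)$, which proves the last claim.
\end{preuve}

For instance, when $q$ is a square, $t$-CIS codes attain the bound $1-1/t-1/(\sqrt q-1)$ of Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ}, for every $t$. In the binary case of rate one-half we can also keep track of the lengths.

\begin{prop}\label{same}
If $n_i\to\infty$ and $\dl(n_i)/(2n_i)\to\delta^*$, then $\dc(n_i)/(2n_i)\to\delta^*$. Consequently $\dc(n)/n$ converges if and only if $\dl(n)/n$ does.
\end{prop}

\begin{preuve}
Put $d_i=\dl(n_i)$. We have $\nu(d_i)\le n_i$, and (\ref{nu}) gives $\liminf\nu(d_i)/n_i\ge\delta^*/(\delta^*+\eta)$ for every $\eta>0$. So $n_i-\nu(d_i)=o(n_i)$, and Corollary \ref{gap} proves the first claim. Thus convergence of $\dl(n)/n$ implies that of $\dc(n)/n$. The converse follows from (\ref{new2}) and $\dc\le\dl$.
\end{preuve}

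In \cite[Sec.~3]{CGKS}, Gray images of $\Z_4$-codes give nonlinear permutations that beat the best known linear ones in several lengths. This advantage cannot persist in the asymptotic relative distance.

\begin{cor}\label{z4}
If there is a $\Z_4$-code of length $N$, with $2^N$ words and Lee distance $d$, then there is a binary linear CIS code of length at most $N+1$ and distance at least $d/2$. Hence a permutation of $\F_2^N$ whose graph is the Gray image of a $\Z_4$-code can be $d$-GCI only for $d\le2\delta^*N+o(N)$, a bound that linear permutations attain for infinitely many $N$.
\end{cor}

\begin{preuve}
Let the code $\mathcal C$ have type $4^a2^b$, so that $2a+b=N$. As is well known, its torsion code $\{v\in\F_2^N\,|\ 2v\in\mathcal C\}$ has dimension $a+b\ge N/2$ and distance at least $d/2$. Theorem \ref{extract} gives the first claim, and then $d\le2\delta^*N+o(N)$ by (\ref{nu}). The dual distance of a Gray image is the Lee distance of the dual $\Z_4$-code \cite{H+}, which also has $2^N$ words. This gives the bound for permutations. It is attained by (\ref{new2}).
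\end{preuve}

\subsection{Bounds in every length}
We now prove (\ref{new3}). The good linear code may even be shorter than the CIS code that we want.

\begin{thm}\label{every}
Let $n\ge1$ and $e\ge0$. If $e=0$, or if $\dl(m)\ge2\delta_0n+e$ for some $m\le n$, then
$$\dc(n)\ge2\delta_0n+\frac{e^2}{400\,n}-3 .$$
\end{thm}

\begin{preuve}
For $e=0$ use Proposition \ref{lengthen} with $r=0$. Otherwise put $d=\dl(m)$. Theorem \ref{extract} gives a CIS $[2r,r,\ge d]$ code with $r\le n$. By the Singleton bound $e<d\le r+1\le2n$, so $e^2/(400n)\le e/10$. If $r=n$ we are done.

If $r<n$, put $s=\lfloor0.9e\rfloor$. Then $s\le r$ and $M=2(n-r)+s\le2n$. We have
$$d-s\ge2\delta_0n+\frac e{10}\qquad\text{and}\qquad
\frac{s^2}{160M}\ge\frac{0.81e^2-1.8e}{320\,n}\ge\frac{e^2}{400\,n}-1 .$$
The result follows from Proposition \ref{lengthen}.
\end{preuve}

\begin{cor}
Let $n_i\to\infty$ and $\epsilon\ge0$. If $\liminf\dl(n_i)/(2n_i)\ge\delta_0+\epsilon$, then
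$$\liminf\frac{\dc(n_i)}{2n_i}\ge\delta_0+\frac{\epsilon^2}{200}.$$
In particular, $\dc(n_i)/(2n_i)\to\delta_0$ if and only if $\dl(n_i)/(2n_i)\to\delta_0$.
\end{cor}

\begin{preuve}
Apply (\ref{new3}), where $e\ge(2\epsilon-o(1))n_i$. For the last claim, use $2\delta_0n-2\le\dc(n)\le\dl(n)$ in one direction, and apply the first claim to a subsequence in the other.
\end{preuve}

When the distance and the dual distance are optimized together, the CIS property costs nothing in any large length.

\begin{prop}\label{twosided}
For all sufficiently large $n$, every $[2n,n,d]$ code of dual distance $d'$ with $d+d'\ge0.38n$ is CIS. In particular, every $[2n,n]$ code maximizing $\min\{d,d'\}$ is CIS, and so is every formally self-dual $[2n,n]$ code of largest minimum distance.
\end{prop}

\begin{preuve}
By (\ref{mrrw}) we may take $\delta^*+\eta=0.188$ in (\ref{nu}). If the code is not CIS, Theorem \ref{overlap} gives
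$$d+d'\le0.376\,(\nu(d)+\nu(d'))+2K_\eta\le0.376n+2K_\eta,$$
which is less than $0.38n$ for large $n$. Self-dual codes of length $2n$ and distance at least $2\delta_0n-o(n)$ exist for all $n$ \cite{MST}. So the optimal codes in the statement have $d,d'\ge0.2n$ for large $n$.
\end{preuve}

\section{Conclusion and Open Problems}
We have shown that the CIS property does not increase the least length needed for a given distance, and does not decrease the best asymptotic relative distance. This holds for $t$-CIS codes over every finite field. Along any sequence of lengths, binary CIS codes improve on the VG relative distance as soon as linear codes do.

The statement one would most like to have is that $\dc(n)=\dl(n)$ for every $n$. We have neither proved nor disproved it. By Section 4, a counterexample has length at least $52$, and its distance, rounded up to an even number, is already attained by a CIS code at least four coordinates shorter. The simplest configuration that we cannot treat is an optimal code of even distance with three identical nonzero coordinates. By Propositions \ref{lengthen} and \ref{same}, a gap of order $n$ for infinitely many $n$ would show both that binary linear codes beat the asymptotic VG bound and that $\dl(n)/n$ has no limit.

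Two further questions arise. Can the term $e^2/n$ in (\ref{new3}) be replaced by a constant multiple of $e$? Is there an analogue of Theorem \ref{extract} for nonlinear codes, producing a $d$-GCI permutation from any binary orthogonal array with $2^n$ rows, $2n$ columns and strength $d-1$?

\begin{thebibliography}{99}

\bibitem{AGSS} A. Alahmadi, C. G\"uneri, H. Shoaib and P. Sol\'e, ``Long quasi-polycyclic $t$-CIS codes,'' arXiv:1703.03109.

\bibitem{BGS} A. Barg, S. Guritman and J. Simonis, ``Strengthening the Gilbert-Varshamov bound,'' {\it Linear Algebra Appl.}, vol.~307, pp.~119--129, 2000.

\bibitem{HO} C. Carlet, F. Freibert, S. Guilley, M. Kiermaier, J.-L. Kim and P. Sol\'e, ``Higher-order CIS codes,'' arXiv:1406.4547.

\bibitem{CGKS} C. Carlet, P. Gaborit, J.-L. Kim and P. Sol\'e, ``A new class of codes for Boolean masking of cryptographic computations,'' arXiv:1110.1193.

\bibitem{DZ} S. Dartois and G. Z\'emor, ``The injective norm of CSS quantum error-correcting codes,'' arXiv:2510.23736.

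\bibitem{Edm} J. Edmonds, ``Minimum partition of a matroid into independent subsets,'' {\it J. Res. Nat. Bur. Standards}, vol.~69B, pp.~67--72, 1965.

\bibitem{Fre} F. Freibert, ``The classification of complementary information set codes of lengths 14 and 16,'' arXiv:1205.5062.

\bibitem{GZ} P. Gaborit and G. Z\'emor, ``Asymptotic improvement of the Gilbert-Varshamov bound for linear codes,'' {\it IEEE Trans. Inform. Theory}, vol.~54, pp.~3865--3872, 2008.

\bibitem{H+} A. R. Hammons, P. V. Kumar, A. R. Calderbank, N. J. A. Sloane and P. Sol\'e, ``The $\Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes,'' {\it IEEE Trans. Inform. Theory}, vol.~40, pp.~301--319, 1994.

\bibitem{Hoe} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' {\it J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

\bibitem{MST} F. J. MacWilliams, N. J. A. Sloane and J. G. Thompson, ``Good self dual codes exist,'' {\it Discrete Math.}, vol.~3, pp.~153--162, 1972.

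\bibitem{MRRW} R. J. McEliece, E. R. Rodemich, H. Rumsey and L. R. Welch, ``New upper bounds on the rate of a code via the Delsarte-MacWilliams inequalities,'' {\it IEEE Trans. Inform. Theory}, vol.~23, pp.~157--166, 1977.

\bibitem{Ox} J. Oxley, {\it Matroid Theory}, 2nd ed. Oxford University Press, 2011.

\bibitem{Sag} M. Saglam, ``Linear codes exceeding the Gilbert-Varshamov bound,'' arXiv:2612.08065.

\bibitem{TVZ} M. A. Tsfasman, S. G. Vl\u{a}du\c{t} and T. Zink, ``Modular curves, Shimura curves, and Goppa codes, better than Varshamov-Gilbert bound,'' {\it Math. Nachr.}, vol.~109, pp.~21--28, 1982.

\bibitem{YZ} C. Yuan and R. Zhu, ``A $\Theta(n)$-multiplicative improvement of the Gilbert-Varshamov bound for linear and quantum codes,'' arXiv:2611.16447.

\end{thebibliography}

\end{document}
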